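\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Map}{\mathrm{Map}_*}
\newcommand{\vpi}{v_1^{-1}\pi}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Universal $H$-spaces and the $p$-fold smash power]
{Universal homotopy associative, homotopy commutative $H$-spaces
and the $p$-fold smash power}
\author{Claude}
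\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite complex localised at an odd prime $p$. We give a
condition on the self-maps of $\Sigma^2X^{\wedge p}$ under which $X$
generates a universal homotopy associative, homotopy commutative
$H$-space, and we construct this space as a homotopy fibre over the
symmetric square of $\Sigma X$. For $p\geq5$ this contains the existence
theorems of Gray, Grbi\'c and Theriault. We also obtain a necessary
condition, which leads to a characterisation of universal spaces when the
cells of $X$ lie in dimensions between $c$ and $pc$, and to a complete
answer for two-cell complexes. Finally, we construct a universal space
which is not a retract of $\Omega\Sigma X$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with deciding which spaces freely generate a
homotopy associative, homotopy commutative $H$-space. For brevity we call
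such $H$-spaces \emph{abelian}. A \emph{universal space} of $X$ is an
abelian $H$-space $U$ with a map $i\colon X\lra U$ such that every map
from $X$ to an abelian $H$-space extends over $U$ to an $H$-map, unique up
to homotopy.

If commutativity is not required, the James construction
$JX\simeq\Omega\Sigma X$ solves this problem for all connected $X$. In the
abelian case there may be no solution. Grbi\'c \cite{Gb1} showed that
Selick's space $F_2(n)$ is the universal space of its three-cell skeleton
$L$, and asked whether universal spaces exist in general and whether they
admit a general construction. The examples found before and since are
surveyed by Gray \cite{G2}. Apart from $L$, they have either at most two
cells or a small number of odd dimensional cells. Each comes from its own
decomposition of $\Omega\Sigma X$, and in each case $U$ is a retract of
$\Omega\Sigma X$. We give a single construction, which makes no use of
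such a decomposition.

Throughout, $p$ is an odd prime, and spaces are pointed, connected,
$p$-local and of $CW$ type. The letter $X$ denotes a complex with finitely
many $p$-local cells. The space $U$ has finite type, while the targets in
the universal property need not. Homology has coefficients in $\Fp$ unless
others are shown, and $V=\widetilde H_*(X)$.

For $1\leq r\leq\infty$ let $A^r_k$ be the algebra of those endomorphisms
of $V^{\otimes k}$ which are induced by self-maps of
$\Sigma^rX^{\wedge k}$, meaning stable maps when $r=\infty$. The symmetric
group $\Sy_k$ maps to $A_k^r$, and so acts on it by left multiplication.

\begin{defn}
The complex $X$ is \emph{$r$-projective} if $H_0(\Sy_p;A^r_p)$ is a
projective right $A^r_p$-module. It is \emph{admissible} if it is
$2$-projective and $H_1(\Sy_p;A^2_p)=0$.
\end{defn}

Our main result is the following.

\begin{thmA}
Every admissible complex $X$ has a universal space $U$. It is the homotopy
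fibre of a map $\omega\colon R\lra SP^2(\Sigma X)$, where $R$ is a wedge
of retracts of the spaces $\Sigma^2X^{\wedge k}$, $k\geq3$.
\end{thmA}

No co-$H$ structure on $X$ is assumed. The hypothesis is often easy to
verify.

\begin{corB}
Let $p\geq5$. Then $X$ is admissible, and so has a universal space, if
either
\begin{enumerate}
\item $\Sigma^2X^{\wedge p}$ is a wedge of spheres; or
\item $\Sigma^2X\simeq\Sigma^2(X_1\vee\dots\vee X_t)$, where for each $s$
\[
\dim H_{\mathrm{odd}}(X_s)\leq p-3,\qquad
\dim\widetilde H_{\mathrm{even}}(X_s)\leq1,
\]
and the even class, if there is one, is spherical in $\Sigma^2X_s$.
\end{enumerate}
\end{corB}

Grbi\'c's complex $L$ is an instance of (ii) with $t=1$ and two odd
classes. Note that (ii) places no restriction on the way in which the odd
cells of $X_s$ are attached.

Projectivity is close to being necessary, and it serves to recognise
universal spaces. Write $S(V)$ for the free graded commutative algebra on
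$V$. Call $X$ \emph{narrow} if, for some $c\geq 1$, all its cells other
than the basepoint have dimensions between $c$ and $pc$.

\begin{thmC}
Let $i\colon X\lra U$ be a map to an abelian $H$-space.
\begin{enumerate}
\item If $i$ induces an isomorphism $S(V)\cong H_*(U)$ and $X$ is
$2$-projective, then $U$ is a universal space of $X$.
\item If $U$ is a universal space of $X$, then $i$ induces an isomorphism
$S(V)\cong H_*(U)$ and $X$ is $3$-projective.
\item If $X$ is narrow, then $U$ is a universal space of $X$ if and only
if $i$ induces an isomorphism $S(V)\cong H_*(U)$ and $X$ is
$\infty$-projective.
\end{enumerate}
\end{thmC}

The homology statement in (ii) is due to Gray
\cite[Proposition 1.2]{G2}. In several cases the existence problem can now
be settled completely.

\begin{thmD}
Let $p\geq5$.
\begin{enumerate}
\item A non-contractible complex $S^a\cup_\alpha e^b$ with $a<b$ has a
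universal space if and only if $b$ is odd or $\alpha$ is stably trivial.
\item A narrow complex with only even dimensional cells has a universal
space if and only if it is stably a wedge of spheres.
\item A narrow complex with $\dim\widetilde H_{\mathrm{even}}\leq1$ and
$\dim H_{\mathrm{odd}}\leq p-3$ has a universal space if and only if it is
admissible.
\end{enumerate}
\end{thmD}

Our last theorem shows that no method based on decomposing
$\Omega\Sigma X$ can produce all universal spaces, and that the existence
problem is not a stable one.

\begin{thmE}
For each $p\geq5$ there are simply connected finite complexes $X$ and $X'$
such that
\begin{enumerate}
\item $X$ has a universal space which is not a retract of
$\Omega\Sigma X$, and $X$ is not $1$-projective;
\item $X'$ is stably a wedge of spheres but has no universal space.
\end{enumerate}
\end{thmE}

We do not obtain a necessary and sufficient condition valid for all $X$.
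Two questions are left open: whether $3$ can be replaced by $2$ in
Theorem~C~(ii) (by Theorem~E it cannot be replaced by $1$), and how far
the condition on $H_1$ in Theorem~A can be weakened.

\begin{notation}
We write $S_k=(V^{\otimes k})_{\Sy_k}$, so that $S(V)=\bigoplus S_k$, and
$\Lambda_k=(\mathrm{sgn}\otimes V^{\otimes k})_{\Sy_k}$. The tensor
algebra $H_*(JX)$ is $T(V)$, and $QX=\Omega^\infty\Sigma^\infty X$. Degree
shifts caused by suspension are omitted.
\end{notation}

\section{The construction of universal spaces}

\subsection{Preliminaries and earlier results}
For $p\geq5$, universal spaces were known for the following complexes (see
\cite[Section 4]{G2}), and hence for their wedges.

\noindent{\it 1.} Spheres, the Moore spaces $P^{2n+1}(p^r)$, and the
$(2np-2)$-skeleton of $\Omega^2S^{2n+1}$, by work of Gray \cite{G1} which
builds on that of Cohen, Moore and Neisendorfer \cite{CMN}.

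\noindent{\it 2.} The $(2np-1)$-skeleton $L$ of $\Omega^2S^{2n+1}$, and
suspensions of the form $S^{2m}\cup e^{2n+1}$, by Grbi\'c \cite{Gb1,Gb2}.

\noindent{\it 3.} Complexes with at most $p-3$ cells, all of odd
dimension, by Theriault \cite{Th}. Here $U$ is the $H$-space of Cohen and
Neisendorfer \cite{CN}.

All of these satisfy Corollary~B~(ii). In the other direction, Gray
\cite{G2} found restrictions on the torsion in $H_*(X;\Zp)$. They show
that $P^{2n}(p^r)$ has no universal space, contrary to earlier assertions.

We need three elementary tools. The first is the usual telescope
construction, with some care taken because $\Zp$ is not complete.

\begin{lemma}\label{retract}
Let $Y$ be a finite simply connected suspension, and let $e$ be an
idempotent on $\widetilde H_*(Y)$ induced by a self-map $f$. Then there is
a splitting $Y\simeq|e|\vee|1-e|$ which realises the decomposition
$\operatorname{Im}e\oplus\operatorname{Im}(1-e)$.
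\end{lemma}

\begin{proof}
Let $F=\widetilde H_*(Y;\Zp)/\text{torsion}$. There are rational
equivalences in both directions between $Y$ and a wedge of spheres. So for
some $N$, every degree preserving endomorphism of $F$ divisible by $p^N$
is induced by a self-map which is zero in mod $p$ homology. Iterating
$f\mapsto3f^2-2f^3$ makes $f$ idempotent on $F/p^N$. An idempotent of
$F/p^N$ lifts to one of $F$, so after a correction $f$ is idempotent on
$F$. The telescopes $|e|$ and $|1-e|$ of $f$ and $1-f$ then have finite
type, and the map from $Y$ to their wedge is a homology isomorphism.
\end{proof}

\begin{lemma}\label{cancel}
Let $f\colon Y\lra Y'$ be a map such that $\Sigma^2f$ has a right homotopy
inverse. If $Z$ is a retract of a loop space, for example an $H$-space,
then $f^*\colon[Y',Z]\lra[Y,Z]$ is injective. The same holds for
$f\times\dots\times f$.
\end{lemma}

\begin{proof}
Let $C$ be the cofibre of $f$. Then
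$\Sigma^2Y\simeq\Sigma C\vee\Sigma^2Y'$, so $\Sigma C\lra\Sigma^2Y$ has a
left homotopy inverse. Hence $\Sigma Y'\lra\Sigma C$ is null homotopic.
When $Z$ is a loop space, this says that the homomorphism $f^*$ has
trivial kernel, and injectivity passes to retracts. The double suspension
of $f\times\dots\times f$ is a wedge of maps $\Sigma^2f^{\wedge k}$, and
these have right inverses, constructed one factor at a time.
\end{proof}

Thirdly, we fix a form of the James splitting. For
$I\subseteq\{1,\dots,k\}$ let $m_I\colon X^k\lra JX$ multiply the
coordinates in $I$. Define $\iota_k\colon\Sigma X^{\wedge k}\lra\Sigma JX$
to be a section $\Sigma X^{\wedge k}\lra\Sigma X^k$ followed by
$\sum_I(-1)^{k-|I|}\Sigma m_I$. It induces the inclusion
$V^{\otimes k}\subset T(V)$. The wedge of the $\iota_k$ is therefore an
equivalence, and its inverse gives maps
$\pi_k\colon\Sigma JX\lra\Sigma X^{\wedge k}$ inducing the projections.

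\subsection{The strategy for the proof of Theorem A}
In \cite{CMN,CN,Gb1} a space with homology $S(V)$ is obtained as the fibre
of a sum of Whitehead products into $\Sigma X$. We keep the idea of taking
a fibre, but replace the base by $B\simeq SP^2(\Sigma X)$, in which the
Whitehead square vanishes. Commutativity is then built into every
fibration over $B$. The model is the classical fibration
$S^{2n-1}\lra S^{6n-1}\lra J_2(S^{2n})$ for $p\geq5$.

There are three steps. We first show that the hypothesis on $X^{\wedge p}$
propagates to all smash powers. We then realise the second syzygy of the
Koszul complex of $S(V)$ by a map $\omega\colon R\lra B$, whose fibre $U$
has homology $S(V)$. Lastly we factor $\Omega\Sigma X\lra\Omega B$ through
$U$, and this yields both the multiplication and the universal property.

\subsection{Symmetric powers and the Koszul complex}
Let a finite group $G$ map to the units of an algebra $A$, and let
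$I_GA=\sum_{g\in G}(1-g)A$. A \emph{$G$-projector} is an element $e\in A$
with
\[
eg=e\quad(g\in G),\qquad 1-e\in I_GA.
\]
Such an $e$ is idempotent and $I_GA=(1-e)A$. A projector exists precisely
when $I_GA$ is a summand of the right module $A$, that is, when $H_0(G;A)$
is projective. For a left $A$-module $M$, the element $e$ induces a
section of $M\lra M_G$.

\begin{pro}\label{propagate}
If $X$ is $r$-projective, then $A^r_k$ contains an $\Sy_k$-projector $e_k$
for every $k$. If $X$ is admissible, then $H_1(\Sy_k;M)=0$ for every $k$
and every left $A^2_k$-module $M$.
\end{pro}

\begin{proof}
Write $A_k=A_k^r$, and note that $A_j\otimes A_k\subseteq A_{j+k}$. For
$k<p$ both statements are clear. For $k=p$ the first is the hypothesis.
For the second, let $F_*$ be a free resolution of $\Fp$ over $\Fp[\Sy_p]$.
Then
\[
F_2\otimes_{\Sy_p}A_p\lra F_1\otimes_{\Sy_p}A_p\lra
F_0\otimes_{\Sy_p}A_p\lra H_0(\Sy_p;A_p)\lra0
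\]
is an exact sequence of projective modules, so it stays exact after
tensoring with $M$.

Let $k>p$, put $m=\lfloor k/p\rfloor$, and argue by induction. Arrange
$pm$ of the letters in $m$ blocks of length $p$. Let $N=\Sy_p^m$ act
within the blocks, and let $\Delta\cong\Sy_m$ permute the blocks. Then
$G=N\rtimes\Delta$ has index prime to $p$ in $\Sy_k$. Moreover $\Delta$
lies in the subgroup $H=\Sy_m^p$ whose $j$-th factor permutes the $j$-th
entries of the blocks.

Tensor powers of $e_p$ and of $e_m$ give an $N$-projector $\epsilon$ and
an $H$-projector $f$ in $A_k$, and $\epsilon$ commutes with $\Delta$.
Hence $f\epsilon g=f\epsilon$ for all $g\in G$. Also
$1-f\epsilon=(1-\epsilon)+(1-f)\epsilon$ lies in $I_{\Sy_k}A_k$. The
average of $f\epsilon\sigma$ over the cosets $G\sigma$ is an
$\Sy_k$-projector.

Now let $X$ be admissible and $r=2$. Applying the Hochschild--Serre
sequence to one factor at a time gives $H_1(N;M)=0=H_1(H;M)$. In
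particular $H_1(G;M)\cong H_1(\Delta;M_N)$. Since $\epsilon$ gives a
$\Delta$-equivariant section of $M\lra M_N$, the map
$H_1(\Delta;M)\lra H_1(G;M)$ is onto. So is $H_1(G;M)\lra H_1(\Sy_k;M)$,
by transfer. The composite factors through $H_1(H;M)=0$.
\end{proof}

For a left $\Fp[\Sy_k]$-module $M$ put
$K_j(M)=\Lambda^j(\Fp^k)\otimes_{\Sy_k}M$, where $\Lambda^*(\Fp^k)$ is the
augmented chain complex of the simplex with $k$ vertices. The space
$K_j(M)$ is the quotient of $M$ on which $\Sy_j$ acts by the sign and
$\Sy_{k-j}$ acts trivially. Since $\Lambda^*(\Fp^k)$ is exact, the complex
\begin{equation}\label{koszul}
K_3(M)\stackrel{d}{\lra}K_2(M)\stackrel{d}{\lra}K_1(M)
\stackrel{d}{\lra}K_0(M)\lra0
\end{equation}
is exact at $K_0$ and $K_1$, and its homology at $K_2$ is a quotient of
$H_1(\Sy_k;M)$. For $M=V^{\otimes k}$ it is the Koszul complex, with terms
$\Lambda_j\otimes S_{k-j}$ and differential
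\begin{equation}\label{diff}
d(v_1\wedge\dots\wedge v_j\otimes s)=
\sum_t\pm\,v_1\wedge\dots\widehat{v_t}\dots\wedge v_j\otimes v_ts .
\end{equation}
Let $\rho_j\colon V^{\otimes k}\lra\Lambda_j\otimes S_{k-j}$ be the
projection, let $W_k\subseteq\Lambda_2\otimes S_{k-2}$ be the kernel of
$d$, and put $W=\bigoplus W_k$. As $p$ is odd, $W_2=0$.

\begin{lemma}\label{idem}
Let $X$ be $2$-projective and $k\geq3$.
\begin{enumerate}
\item There is an idempotent $z_k\in A^2_k$ which factors through $\rho_2$
and induces an isomorphism $W_k\lra\operatorname{Im}z_k$.
\item If $X$ is admissible, there is an idempotent $w_k\in A^2_k$ such
that $d\rho_3$ maps $\operatorname{Im}w_k$ isomorphically onto $W_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=A^2_k$ and let $P$ be the kernel of $K_2(A)\lra K_1(A)$. For
$j\leq2$, the tensor product of the antisymmetriser of $\Sy_j$ with
$e_{k-j}$ exhibits $K_j(A)$ as a summand of $A$. Hence
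\[
0\lra P\lra K_2(A)\lra K_1(A)\lra K_0(A)\lra0
\]
is split exact. So $P$ is projective and $P\otimes_AV^{\otimes k}=W_k$.
Choose a retraction $K_2(A)\lra P$. The surjection $A\lra K_2(A)\lra P$,
followed by a section, is left multiplication by an idempotent $z_k$. If
$X$ is admissible, then $A\lra K_3(A)\lra P$ is onto by
Proposition~\ref{propagate}, and it gives $w_k$ in the same way. Tensoring
over $A$ with $V^{\otimes k}$ gives the stated properties.
\end{proof}

\subsection{The construction of a map $\omega\colon R\lra B$}
Let
\[
\Gamma=\coprod_kE\Sy_k\times_{\Sy_k}(\Sigma X)^k/\!\sim
\]
be the Barratt--Eccles model \cite{BE} of $Q\Sigma X$. It contains
$J(\Sigma X)$ as a filtered subspace. Let $B$ be its second filtration and
$\eta\colon\Sigma X\lra B$ the inclusion. The quotient $D=B/\Sigma X$ has
reduced homology $\Lambda_2$. Since $p$ is odd, the natural map
$B\lra SP^2(\Sigma X)$ is an equivalence.

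\begin{lemma}\label{Bretract}
The inclusion $J_2(\Sigma X)\lra B$ has a right homotopy inverse which is
the identity on $\Sigma X$.
\end{lemma}

\begin{proof}
The space $J_2(\Sigma X)$ is the cofibre of the Whitehead square
$\Sigma X^{\wedge2}\lra\Sigma X$. Restrict this map to the retract of
$\Sigma X^{\wedge2}$ given by the antisymmetriser. The cofibre of the
restriction maps through $J_2(\Sigma X)$ to $B$ by a homology isomorphism.
\end{proof}

Consider any fibration $F\lra R\lra B$, and let $R_1$ be its part over
$\Sigma X$. The holonomy action of $\Omega B$ restricts to a map
$\mu\colon X\times F\lra F$ and gives an orbit map $h\colon JX\lra F$.

Let $CX$ be the reduced cone. For $j\leq2$, the map
$(CX)^j\lra(\Sigma X)^j\lra B$ is covered by a map
$\phi_j\colon(CX)^j\times F\lra R$ which extends the inclusion of the
fibre. It is unique up to vertical homotopy, and $\phi_1$ restricts to
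$\mu$. For the same reason the fibration pulls back trivially to
$E\Sy_2\times_{\Sy_2}(CX)^2$, as this space deforms onto a subspace lying
over the basepoint. Therefore
\[
R_1/F\simeq\Sigma X\wedge F_+,\qquad R/R_1\simeq D\wedge F_+ .
\]
On the face where the $t$-th coordinate $x$ lies in $X$, the map $\phi_j$
is vertically homotopic to $\phi_{j-1}$ applied to the remaining
coordinates and to $\mu(x,-)$. Indeed, these are two lifts of one map
which agree up to homotopy on the deformation retract $X\times F$.
It follows that the first page of the homology spectral sequence of
$F\subset R_1\subset R$ is
\begin{equation}\label{ss}
\Lambda_2\otimes H_*(F)\stackrel{d}{\lra}V\otimes H_*(F)
\stackrel{d}{\lra}H_*(F),
\end{equation}
with $d$ given by \eqref{diff}. The relation $d\circ d=0$ says that
$H_*(F)$ is an $S(V)$-module. Thus $h_*$ factors through a map
$S(V)\lra H_*(F)$.

Now let $QX\lra\widehat R\lra B$ be the restriction to $B$ of the path
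fibration of $\Gamma$. In this case $S(V)\lra H_*(QX)$ is injective
\cite{CLM}, so we may regard $W$ as a subspace of
$H_*(\widehat R,\widehat R_1)=\Lambda_2\otimes H_*(QX)$.

\begin{lemma}\label{omega}
Let $X$ be admissible, and let $R=\bigvee_{k\geq3}|w_k|$, where $|w_k|$ is
the retract of $\Sigma^2X^{\wedge k}$ given by $w_k$. There is a map
$R\lra\widehat R$ which sends $\widetilde H_*(R)$ isomorphically onto
$W\subseteq H_*(\widehat R,\widehat R_1)$.
\end{lemma}

\begin{proof}
Since the path fibration is defined over $J_3(\Sigma X)$, we also have a
map $\phi_3$. Let $\partial\simeq\Sigma^2X^{\wedge3}$ be the union of the
three faces of $(CX)^3$. It lies over $B$, so $\phi_3$ gives a map
\[
\partial\times JX\lra\partial\times QX\lra\widehat R .
\]
On $*\times JX$ this is null homotopic, since it factors through
$\Omega B\lra QX\lra\widehat R$. It therefore extends to
\[
\psi\colon\bigvee_{k\geq3}\Sigma^2X^{\wedge k}\simeq
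\partial\wedge JX_+\lra\widehat R .
\]
By the description of $\phi_3$ on the faces, the induced map
$V^{\otimes k}\lra H_*(\widehat R,\widehat R_1)$ is $d\rho_3$. Restrict
$\psi$ to $R$ and apply Lemma~\ref{idem}~(ii).
\end{proof}

Define $\omega$ to be the composite $R\lra\widehat R\lra B$.

\subsection{The homology of the fibre of $\omega$}
Replace $\omega$ by a fibration, with fibre $U$. It maps to $\widehat R$
over $B$.

\begin{pro}\label{fibre}
The map $S(V)\lra H_*(U)$ is an isomorphism.
\end{pro}

\begin{proof}
Put $M=H_*(U)$. The map is injective because its composite with
$M\lra H_*(QX)$ is. Suppose it is bijective in degrees less than $n$,
where $n\geq1$. It suffices to prove that $(M/VM)_n=0$.

By Lemma~\ref{omega}, the map $\widetilde H_*(R)\lra H_*(R,R_1)$ is
injective. So in the spectral sequence \eqref{ss}, every element of
$(M/VM)_n$ is hit by the second differential. The source of this
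differential consists of the cycles of total degree $n+1$ in
$\Lambda_2\otimes M$. These involve $M$ only in degrees less than $n$, and
so they lie in $W$. In those degrees $M$ injects into $H_*(QX)$. By
Lemma~\ref{omega}, the cycles therefore come from $H_*(R)$, and the second
differential vanishes on them.
\end{proof}

\subsection{The abelian $H$-space structure on $U$}
In this subsection and the next we assume only the following.

\begin{itemize}
\item[$(*)$] $X$ is $2$-projective, $U\lra R\lra B$ is a fibration with
$R$ simply connected and of finite type, and $S(V)\lra H_*(U)$ is an
isomorphism.
\end{itemize}

The composite $\bigvee_{k\geq1}|e_k|\lra\Sigma^2JX\lra\Sigma^2U$ is a
homology isomorphism. Hence $\Sigma^2h$ has a right homotopy inverse which
carries $S_k$ into $V^{\otimes k}$. In particular Lemma~\ref{cancel}
applies to $h$.

\begin{lemma}\label{null}
The inclusion $R_1\lra R$ is null homotopic. Consequently $U$ is a retract
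of $\Omega B$, and there is a map $g\colon U\lra\Omega B$ with
$gh\simeq\Omega\eta$.
\end{lemma}

\begin{proof}
Here \eqref{ss} is the end of the Koszul complex. So
$\widetilde H_*(R)$ maps isomorphically onto
$W\subseteq\widetilde H_*(R/R_1)$. Lemma~\ref{Bretract} and the right
inverse of $\Sigma^2h$ give a map
\[
R/R_1\simeq D\wedge U_+\lra\Sigma^2X^{\wedge2}\wedge U_+\lra
\Sigma^2X^{\wedge2}\wedge JX_+\simeq\bigvee_{k\geq2}\Sigma^2X^{\wedge k}
\]
which induces a section of $\rho_2$ for each $k$. Follow it by the
projection to $\bigvee_{k\geq3}|z_k|$. By Lemma~\ref{idem}~(i), the
resulting composite $R\lra R/R_1\lra\bigvee|z_k|$ is a homology
isomorphism, and hence an equivalence. It is trivial on $R_1$, which
proves the first assertion.

It follows that $U\lra R$ is null homotopic, so $\Omega B\lra U$ has a
right homotopy inverse. Also $R_1\lra\Sigma X\lra B$ is null homotopic. A
null homotopy gives a map from the fibration $R_1\lra\Sigma X$ to the path
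fibration of $B$, covering $\eta$. Take $g$ to be the map of fibres.
\end{proof}

\begin{pro}\label{abelian}
The space $U$ has a unique multiplication for which $h$ is an $H$-map, and
this multiplication is abelian.
\end{pro}

\begin{proof}
Define $m(a,b)=g(a)\cdot b$, using the action of $\Omega B$ on $U$. Since
$gh\simeq\Omega\eta$, the maps $m(hu,hv)$ and $h(uv)$ from $JX\times JX$
to $U$ are homotopic. As $U$ is a retract of a loop space,
Lemma~\ref{cancel} allows us to compare maps $U^k\lra U$ after composing
with $h\times\dots\times h$. The unit laws, associativity and uniqueness
follow. The map $\Sigma X\vee\Sigma X\lra B$ given by $\eta$ on each
summand extends over the product. Hence
$\Omega\eta(uv)\simeq\Omega\eta(vu)$, and so $h(uv)\simeq h(vu)$. This
gives commutativity.
\end{proof}

\subsection{The universal property of $U$}
We prove somewhat more than is required. Let $Z$ be a homotopy associative
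$H$-space. Call $f\colon X\lra Z$ \emph{commuting} if the Samelson product
$\langle f,f\rangle$ is null homotopic. Let $\widetilde f\colon JX\lra Z$
denote the multiplicative extension of $f$.

\begin{lemma}\label{classify}
If $f$ is commuting, there is a fibration over $B$ with fibre $Z$ whose
connecting map $\partial\colon\Omega B\lra Z$ satisfies
$\partial\circ\Omega\eta\simeq\widetilde f$.
\end{lemma}

\begin{proof}
Left translation is an $H$-map from $Z$ to the monoid $\Aut(Z)$ of unbased
self-equivalences. So the adjoint $\Sigma X\lra B\Aut(Z)$ of
$X\lra Z\lra\Aut(Z)$ has trivial Whitehead square. It extends over
$J_2(\Sigma X)$, and therefore over $B$ by Lemma~\ref{Bretract}. Pull back
the universal fibration \cite{St}. Its connecting map is
$\Omega B\lra\Aut(Z)$ followed by evaluation at the basepoint. The
$H$-maps $JX\lra\Omega B\lra\Aut(Z)$ and $JX\lra Z\lra\Aut(Z)$ agree on
$X$, and so they are homotopic.
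\end{proof}

\begin{thm}\label{universal}
Assume $(*)$. Every commuting map $f\colon X\lra Z$ extends to an $H$-map
$\overline f\colon U\lra Z$, which is unique up to homotopy. In particular
$U$ is a universal space of $X$.
\end{thm}

\begin{proof}
Put $\overline f=\partial g$. Then $\overline fh\simeq\widetilde f$, so
$\overline f$ extends $f$. Since $h$ and $\widetilde f$ are $H$-maps,
Lemma~\ref{cancel} applied to $h\times h$ shows that $\overline f$ is an
$H$-map. If $f'$ is another $H$-map extending $f$, then
$f'h\simeq\widetilde f$ by the universal property of $JX$. Hence
$f'\simeq\overline f$ by Lemma~\ref{cancel}.
\end{proof}

\begin{proof}[Proof of Theorem A and Theorem C (i)]
If $X$ is admissible, then $\omega$ satisfies $(*)$ by
Proposition~\ref{fibre}. This proves Theorem~A.

Under the hypotheses of Theorem~C~(i), apply Lemma~\ref{classify} to $i$.
We get a fibration $U\lra R\lra B$ in which $h$ is the multiplicative
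extension of $i$. By \eqref{ss} we have $H_1(R)=0$. As $\pi_1(R)$ is a
quotient of the finitely generated $\Zp$-module $\pi_1(U)$, it vanishes.
So $(*)$ holds. By Proposition~\ref{abelian}, the multiplication in
Theorem~\ref{universal} is the given one.
\end{proof}

\section{Existence and non-existence of universal spaces}

\subsection{Admissible complexes}
In this subsection $p\geq5$. If $j<p$ and $k<p$, an idempotent of the
group algebra realises $\Lambda_j\otimes S_k$ as the homology of a retract
of $\Sigma^2X^{\wedge(j+k)}$. For $1\leq j\leq3$ put
$K_j=\Lambda_j\otimes S_{p-j}$ and denote the retract by $|K_j|$. Call a
homomorphism $K_j\lra K_{j+1}$ \emph{geometric} if it is induced by a map
of these retracts.

\begin{lemma}\label{criterion}
Suppose there are geometric homomorphisms $s\colon K_1\lra K_2$ and
$s\colon K_2\lra K_3$ with $ds+sd=1$ on $K_2$. Then $X$ is admissible.
\end{lemma}

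\begin{proof}
Put $A=A^2_p$. For idempotents $\epsilon,\epsilon'\in A$, the module maps
$\epsilon A\lra\epsilon'A$ are the elements of $\epsilon'A\epsilon$, and
these are exactly the geometric homomorphisms. So $ds+sd=1$ holds on
$K_2(A)$. The $\Sy_p$-modules $\Lambda^j(\Fp^p)$ are projective for
$1\leq j\leq3$. Hence $H_1(\Sy_p;A)$ is the homology of \eqref{koszul} at
$K_2(A)$, which is zero. Also $dsd=d$ on $K_2(A)$, so the image of $d$ is
a summand of the projective module $K_1(A)$. The cokernel $H_0(\Sy_p;A)$
is therefore projective.
\end{proof}

Since $3<p$, the Koszul complex of $V$ is exact at $K_2$. So
homomorphisms $s$ always exist, and the only question is whether they can
be chosen to be geometric.

\begin{proof}[Proof of Corollary B]
In case (i), every degree preserving homomorphism is geometric.

For (ii), an equivalence $\Sigma^2X\simeq\Sigma^2X'$ can be applied to one
smash factor at a time. This gives an equivalence
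$\Sigma^2X^{\wedge p}\simeq\Sigma^2X'^{\wedge p}$ which is equivariant in
homology. So we may assume that $X=X_1\vee\dots\vee X_t$.

Suppose that $t=1$. If there is no even class, then $S_{p-2}=0$ and so
$K_2=0$. Otherwise let $y$ be the even class. Multiplication by $y$ is an
isomorphism $S_k\lra S_{k+1}$ for $k\geq p-3$. For $j=1,2$ define $s$ by
\[
\Lambda_j\otimes S_{p-j}\stackrel{1\otimes y}{\longleftarrow}
\Lambda_j\otimes S_{p-j-1}\stackrel{y\wedge-}{\lra}
\Lambda_{j+1}\otimes S_{p-j-1}.
\]
Then $ds+sd=1$. Since $y$ is spherical in $\Sigma^2X$, both arrows are
induced by maps from a retract of $\Sigma^{|y|+2}X^{\wedge(p-1)}$. The
left one is a homology isomorphism and hence an equivalence. So $s$ is
geometric.

It remains to see that the hypothesis of Lemma~\ref{criterion} passes from
$X'$ and $X''$ to $X'\vee X''$. Decompose the Koszul complex according to
the number $n$ of factors coming from $X'$. The projections are induced by
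maps. The summands with $n=0$ and $n=p$ are covered by the assumption. Let
$\delta$ be the sum, with signs, of the operations which move one factor
coming from $X'$ out of the symmetric part and into the exterior part. It
is a combination of permutations and projections, so it is geometric. It
satisfies $d\delta+\delta d=n$. For $0<n<p$ take $s=\delta/n$.
\end{proof}

\begin{rem}
We recover Grbi\'c's theorem as follows. The even cell of $L$ is attached
by a map whose double suspension is trivial, so $L$ has a universal space
$U$. The space $F_2(n)$ is the homotopy pullback of the $H$-maps
\[
\Omega^2S^{2n+1}\lra\Omega^2S^{2np+1}\longleftarrow S^{2np-1}.
\]
The maps from $L$ to the two outer spaces extend to $H$-maps on $U$, and
by uniqueness these agree in the middle. This gives a map $U\lra F_2(n)$.
It is an equivalence, because $H_*(F_2(n))$ is the subalgebra
$S(\widetilde H_*(L))$ of $H_*(\Omega^2S^{2n+1})$ \cite{Se}.
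\end{rem}

\subsection{A necessary condition}
Let $p$ be any odd prime, and let $i\colon X\lra U$ be a universal space,
with multiplicative extension $h\colon JX\lra U$. By
\cite[Proposition 1.2]{G2}, the map $h_*$ is the projection
$T(V)\lra S(V)$.

Let $Z$ be an abelian $H$-space. The cross effects of $u\colon U\lra Z$
are the classes
\[
\delta^ku(a_1,\dots,a_k)=\sum_{I\subseteq\{1,\dots,k\}}
(-1)^{k-|I|}\,u\Big(\sum_{t\in I}a_t\Big)
\]
in $[U^{\wedge k},Z]\subseteq[U^k,Z]$. They are symmetric, and
$\delta^{k+1}u$ measures the failure of $\delta^ku$ to be additive in any
one variable. Put
$\mu_k=\Sigma^2h\circ\Sigma\iota_k\colon
\Sigma^2X^{\wedge k}\lra\Sigma^2U$. If $Z=\Omega^2C$ and we identify maps
with their adjoints, then the definition of $\iota_k$ gives
\begin{equation}\label{cross}
u\circ\mu_k=\delta^ku\,|\,X^{\wedge k}.
\end{equation}

\begin{lemma}\label{multi}
Let $Z$ be an abelian $H$-space.
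\begin{enumerate}
\item Every map $X^{\wedge k}\lra Z$ extends uniquely to a map
$U^{\wedge k}\lra Z$ which is additive in each variable.
\item If $Z$ has finitely many non-zero homotopy groups and $uh\simeq*$,
then $u\simeq*$.
\item Let $\varphi\in[X^{\wedge p},Z]$ be $\Sy_p$-invariant. There is a
map $u\colon U\lra Z$ such that $\delta^pu\,|\,X^{\wedge p}=\varphi$, and
such that every $\delta^ku\,|\,X^{\wedge k}$ is a $\Zp$-linear combination
of composites of $\varphi$ with diagonal maps.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply the universal property to the basepoint component of
$\Map(Y,Z)$. It shows that every map $X\wedge Y\lra Z$ has a unique
extension to $U\wedge Y$ which is additive in $U$. Extend one variable at
a time. Additivity in the earlier variables persists by uniqueness.

(ii) By connectivity, $\delta^ku=0$ for large $k$. If $\delta^{k+1}u=0$,
then $\delta^ku$ is additive in each variable. It vanishes on
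$X^{\wedge k}$ because $uh\simeq*$, so it is zero by (i). Downward
induction gives $u=\delta^1u=0$.

(iii) Extend $\varphi$ to $U^{\wedge p}$ by (i). The extension is
symmetric, by uniqueness. Write $a^{[j]}$ for $a$ repeated $j$ times, and
form the analogue of the Witt vector cocycle,
\[
c(a,b)=\sum_{0<j<p}\frac{\varphi(a^{[j]},b^{[p-j]})}{j!\,(p-j)!}.
\]
It is symmetric. By the multinomial theorem,
$c(a,b)+c(a+b,a')=c(b,a')+c(a,b+a')$. Therefore
\[
(a,z)+(b,w)=(a+b,\ z+w+c(a,b))
\]
is an abelian $H$-space structure on $U\times Z$. Extend $(i,*)$ to an
$H$-map $U\lra U\times Z$. By uniqueness its first component is the
identity. Its second component $u$ is trivial on $X$ and satisfies
$\delta^2u=c$. For $k\geq2$ it follows that
\[
\delta^ku(a_1,\dots,a_k)=\sum
\frac{\varphi(a_1^{[j_1]},\dots,a_k^{[j_k]})}{j_1!\cdots j_k!},
\]
where the sum is over positive integers with $j_1+\dots+j_k=p$.
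\end{proof}

\begin{lemma}\label{section}
For every skeleton $U'$ of $U$, the inclusion $\Sigma^3U'\lra\Sigma^3U$
lifts to a map $s\colon\Sigma^3U'\lra\Sigma^3JX$.
\end{lemma}

\begin{proof}
Let $C_h$ be the cofibre of $h$. Apply Lemma~\ref{multi}~(ii) to a high
Postnikov section of $\Omega^2\Sigma^2C_h$. It shows that
$\Sigma^2U'\lra\Sigma^2C_h$ is null homotopic. So there is a map
$\Sigma^2(U/U')\lra\Sigma^2C_h$ under $\Sigma^2U$. Passing to the cofibres
of the two maps from $\Sigma^2U$ gives a map $\Sigma^3U'\lra\Sigma^3JX$
over $\Sigma^3U$.
\end{proof}

\begin{proof}[Proof of Theorem C (ii)]
Put $Y=\Sigma^2X^{\wedge p}$. For $U'$ large, the composite
$\Sigma^2\pi_p\circ s\circ\Sigma\mu_p$ is a self-map of $\Sigma Y$. It
induces the projection $V^{\otimes p}\lra S_p$ followed by a section. This
is an idempotent $e\in A^3_p$ with $e\sigma=e$ for all $\sigma\in\Sy_p$.
We must show that $1-e\in I_{\Sy_p}A^3_p$.

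Let $Y'=\bigvee_{\sigma\in\Sy_p}Y$, let $\kappa\colon Y'\lra Y$ have
components $1-\sigma$, and form the cofibration sequence
\[
Y'\stackrel{\kappa}{\lra}Y\stackrel{\varphi}{\lra}C
\stackrel{\partial}{\lra}\Sigma Y'.
\]
By Lemma~\ref{multi}~(iii) and \eqref{cross}, there is a map
$u\colon\Sigma^2U\lra C$ such that $u\mu_p\simeq\varphi$ and every
$u\mu_k$ factors through $\varphi$. The images of the $\mu_k$ span
$\widetilde H_*(U)$, so $\partial_*u_*=0$.

Applying \eqref{cross} to the identity of $\Sigma^2U$ shows that $\mu_p$
is $\Sy_p$-invariant. Hence $\mu_p\simeq v\varphi$ for some
$v\colon C\lra\Sigma^2U$. The maps $uv$ and $1_C$ agree on $Y$, so they
differ by the coaction of a map $t\colon\Sigma Y'\lra C$. Thus
$1=u_*v_*+t_*\partial_*$, and so $\partial_*=\partial_*t_*\partial_*$. It
follows that $\epsilon=(\partial t)_*$ is an idempotent with image
$\ker\kappa_*$.

Since $\operatorname{Im}\kappa_*=\operatorname{Im}(1-e)$, the map
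$\Sigma\kappa$ induces an equivalence $|1-\epsilon|\lra|1-e|$. Its inverse
gives a map $a\colon\Sigma Y\lra\Sigma Y'$ with $\kappa_*a_*=1-e$. The
components of $a$ express $1-e$ as an element of $I_{\Sy_p}A^3_p$.
\end{proof}

Theorem~C~(iii) follows from (i), (ii) and the next lemma.

\begin{lemma}\label{narrow}
If $X$ is narrow, then $A^2_p=A^\infty_p$.
\end{lemma}

\begin{proof}
The cells of $Y=\Sigma X^{\wedge p}$ have dimensions between $n=pc+1$ and
$p^2c+1$. For $1\leq k<p$ let $Y_k$ be the retract of
$\Sigma Y^{\wedge k}$ given by the symmetriser. Below degree $pn$, the
homology of $QY$ is $S(\widetilde H_*(Y))$ \cite{CLM}. So the map
$\bigvee_{k<p}Y_k\lra\Sigma JY\lra\Sigma QY$ is $pn$-connected. Let
$f\colon Y\lra QY$ represent a stable self-map. As $\dim\Sigma Y\leq pn$,
the map $\Sigma f$ lifts to the wedge. Project the lift to
$Y_1=\Sigma Y$. The stable evaluation map $QY\lra Y$ is the identity on
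$\widetilde H_*(Y)$ and annihilates products. Hence this self-map of
$\Sigma Y$ induces the same homomorphism as the given stable map.
\end{proof}

\subsection{Partial converses to Theorem A}
Part (i) of the next lemma was proved by Gray \cite[Theorem 2.3]{G2} under
the assumption that $p$-th powers vanish in $H^*(X)$.

\begin{lemma}\label{spherical}
Suppose that $X$ has a universal space $U$.
\begin{enumerate}
\item $H_{\mathrm{odd}}(X;\Zp)$ is torsion free.
\item If $V_{\mathrm{odd}}=0$, then $X$ is stably a wedge of spheres.
\item If $V_{\mathrm{even}}$ is spanned by one class $y$, then some power
$y^j\in S_j$ is the image of a stably spherical class
$\theta\in V^{\otimes j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise let $\beta^r$ be the first Bockstein differential which is
non-zero on an even class $y$ of $X$. The algebra $S(v,\beta v)$ is
acyclic when $v$ is odd, so $E^r(U)=S(\widetilde E^r(X))$. The class $y^p$
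then lies in $E^{r+1}(U)$ but not in the subalgebra generated by
$\widetilde E^{r+1}(X)$. On the other hand,
$E^{r+1}(JX)=T(\widetilde E^{r+1}(X))$ maps onto $E^{r+1}(U)$ by
Lemma~\ref{section}. This is a contradiction.

(ii) Put $H=\widetilde H_*(X;\Zp)$. If the assertion fails, the
Atiyah--Hirzebruch spectral sequence for $\pi^s_*(X)$ has a first non-zero
differential. It is determined by a map $H\lra H\otimes G$, where $G$ is a
subgroup of a stable stem, which we take as small as possible. A
surjection $G\lra\Fp$ gives a non-zero operator $\nabla$ of negative
degree on $V$. The corresponding differential for $X^{\wedge p}$ is given
by the Leibniz rule. So $\nabla$, extended as a derivation, commutes with
$A^\infty_p$, and in particular with a projector $e$.

Choose a cyclic summand $V'$ of the graded $\Fp[\nabla]$-module $V$ whose
generator $y$ has $\nabla y\neq0$. Let
$\mathrm{pr}\colon V^{\otimes p}\lra V'^{\otimes p}$ be the projection.
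For degree reasons $\mathrm{pr}\,e(y^{\otimes p})$ is a multiple of
$y^{\otimes p}$, and passing to coinvariants shows that the multiple is
$1$. Now $\nabla(y^{\otimes p})$ is a sum of $p$ permutations of one
tensor, so $e$ annihilates it. Hence
$\nabla(y^{\otimes p})=\mathrm{pr}\,e\nabla(y^{\otimes p})=0$, which is
false.

(iii) By (i), the class $y$ is integral. Put $m=|y|$ and
$l=\dim V_{\mathrm{odd}}$. The Atiyah--Hirzebruch spectral sequence for
$\pi^s_*(U_+)$ is one of graded commutative algebras, and its
differentials take values in $p$-torsion groups. So for $j$ a large power
of $p$, the class $y^j$ survives all differentials of length at most
$lm+1$. By Lemma~\ref{section}, a large skeleton of $U$ maps stably to the
retract $|e_j|$ of $X^{\wedge j}$, inducing the identity on $S_j$. This
retract has no homology below degree $(j-l)m$. Hence the image of $y^j$ is
a permanent cycle. Let $\theta$ be its image in $X^{\wedge j}$.
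\end{proof}

\begin{proof}[Proof of Theorem D]
(i) If $b$ is odd, Corollary~B~(ii) applies. Let $b$ be even, and suppose
that a universal space exists. If $a$ is even, then $\alpha$ is stably
trivial by Lemma~\ref{spherical}~(ii). If $a$ is odd, the top cell of some
$X^{\wedge j}$ is stably spherical by Lemma~\ref{spherical}~(iii).
Pinching $j-1$ factors to $S^b$ shows that the top cell of $X$ is too.

Conversely, let $\alpha$ be stably trivial. By the Freudenthal theorem
$\Sigma^bX$ is a wedge of spheres, and hence so is
$\Sigma^{b}X^{\wedge(p-1)}$. Pinch one factor of $\Sigma^2X^{\wedge p}$ to
$S^b$. Letting this factor vary, we see that every cohomology class above
the bottom degree is induced by a map to a sphere. In the bottom degree
$K_2$ and $K_3$ vanish. So $|K_2|$ and $|K_3|$ are wedges of spheres, and
all homomorphisms $K_1\lra K_2$ and $K_2\lra K_3$ are geometric. Now use
Lemma~\ref{criterion} and Theorem~A.

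(ii) Necessity is Lemma~\ref{spherical}~(ii). Conversely, if $X$ is stably
a wedge of spheres, then all homomorphisms are geometric by
Lemma~\ref{narrow}.

(iii) By Theorem~A and Corollary~B, we need only show that $X$ is
admissible when it has a universal space and one even class $y$. By
Theorem~C~(ii) and Proposition~\ref{propagate}, each
$\Lambda_t\otimes S_k$ with $t\leq3$ is realised by a stable retract of a
smash power. Take $\theta$ as in Lemma~\ref{spherical}~(iii) and put
$\theta'=\rho_1(\theta)$, so that $d\theta'=y^j$. For $t=1,2$ define $s$
by
\[
\Lambda_t\otimes S_{p-t}\stackrel{\theta'\cdot}{\lra}
\Lambda_{t+1}\otimes S_{p-t-1+j}\stackrel{1\otimes y^j}{\longleftarrow}
\Lambda_{t+1}\otimes S_{p-t-1}.
\]
The right arrow is an isomorphism since $\dim V_{\mathrm{odd}}\leq p-3$,
and $ds+sd=1$. Both arrows are induced by stable maps. So $s$ is geometric
by Lemma~\ref{narrow}, and Lemma~\ref{criterion} applies.
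\end{proof}

\begin{rem}
The converse of Theorem~A fails at $p=3$. The circle is its own universal
space by Theorem~C~(i), although $H_1(\Sy_3;\mathrm{sgn})\neq0$.
\end{rem}

\section{A universal space which is not a retract of $\Omega\Sigma X$}

Let $p\geq5$ and $q=2p-2$. The complexes of Theorem~E are built from
elements of $\pi_*(S^3)$ which survive to $S^M$ and die on $S^{M+2}$,
where $M=3p$ or $M=3p+2$.

\subsection{The attaching maps}
We use three known facts about $v_1$-periodic homotopy.

\noindent{\it 1.} The group $\vpi_j(Z)$ is the colimit of the groups
$[P^n(p^e),Z]$, where $n\equiv j+1\pmod{qp^{e-1}}$ and $n$ is large
compared with $e$. The colimit is taken along the Adams self-maps $A$, of
degree $qp^{e-1}$, and the maps $\rho\colon P^n(p^{e+1})\lra P^n(p^e)$,
which have degree $1$ on the bottom cell and $p$ on the top cell. Also
$\vpi_j(\Omega Z)=\vpi_{j+1}(Z)$. See \cite{DM,Da}.

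\noindent{\it 2.} The group $\vpi_{2n+1+j}(S^{2n+1})$ is cyclic of order
$p^{\min(n,\nu_p(m)+1)}$ if $j=qm-2$ or $j=qm-1$, and is zero otherwise.
In stem $qm-2$, the double suspension from $S^{2n-1}$ to $S^{2n+1}$ is
injective if $n\leq\nu_p(m)+1$, and is multiplication by $p$ otherwise.
See \cite{Tp,Da}, and compare \cite[Theorem 2.15]{Da2}.

\noindent{\it 3.} Let $\iota$ be the inclusion of the bottom cell of the
mod $p^e$ Moore spectrum, and let $\gamma$ lie in a positive even stable
stem. Then $A^N\iota\gamma=0$ for large $N$. This holds because the
telescope of $A$ is the $K$-localisation of the Moore spectrum, and the
$K$-local sphere has no homotopy in positive even degrees \cite{Mi,Bo}.

Choose $m$ with $\nu_p(m)+1=(M-1)/2$, and let $a$ generate
$\vpi_{qm+1}(S^3)\cong\mathbb{Z}/p$. Then $a$ is non-zero on $S^M$ and
zero on $S^{M+2}$. Choose a cofinal tower
$P_1\longleftarrow P_2\longleftarrow\cdots$ of Moore spaces computing
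$\vpi_{qm+1}$, in which the map $P_{t+1}\lra P_t$ is $\rho^t$ followed by
a power of $A$. The bottom cell of each $P_t$ has dimension congruent to
$1$ modulo $q$.

\begin{lemma}\label{smash}
Suppose that the groups $\vpi_n(Z)$ have a common finite exponent, and
vanish for all $n\equiv j\pmod q$. Then
$G_j(Z)=\operatorname{colim}_t[P_t^{\wedge j},Z]$ is zero.
\end{lemma}

\begin{proof}
We have $G_1(Z)=\vpi_{qm+1}(Z)$ and
$G_j(Z)=\operatorname{colim}_tG_{j-1}(\Map(P_t,Z))$. There are exact
sequences
\[
G_{j-1}(\Omega^nZ)\lra G_{j-1}(\Map(P^n(p^e),Z))\lra
G_{j-1}(\Omega^{n-1}Z).
\]
By induction on $j$, they show that the exponent of $G_j(\Omega^sZ)$ is
bounded independently of $s$. Now prove the lemma by induction on $j$. For
$n\equiv2\pmod q$ the group on the right vanishes. The map $\rho^t$ acts
on the group on the left as multiplication by $p^t$. So for large $t$ the
maps in the colimit are zero.
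\end{proof}

\begin{lemma}\label{extend}
Let $M=3p$. There is a representative $\overline a\colon P_t\lra S^3$ of
$a$, with cofibre $C$, such that the double suspension
$S^{3p}\lra\Omega^2S^{3p+2}$ extends over $C^{\wedge p}$.
\end{lemma}

\begin{proof}
Choose one representative and pull it back along the tower. This gives a
tower of cofibres $C_t$. Filter $C_t^{\wedge p}$ by the number of
coordinates lying outside $S^3$. The $j$-th stage is obtained by attaching
cones on finitely many copies of $\Sigma^{j-1+3(p-j)}P_t^{\wedge j}$,
naturally in $t$. We extend over one stage at a time, increasing $t$ when
necessary.

For $j=1$ the obstructions represent, up to sign, the image of $a$ on
$S^{3p+2}$, so they vanish for large $t$. For $2\leq j\leq p$ they give
elements of $G_j(\Omega^{j+1+3(p-j)}S^{3p+2})$. The groups to be checked
in Lemma~\ref{smash} lie in stems congruent to $-j-1$ modulo $q$. Since
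$3\leq j+1\leq q$, these groups are zero.
\end{proof}

If $M=3p$, fix $\overline a$ as in Lemma~\ref{extend}. If $M=3p+2$, fix
any representative with $\Sigma^{M-1}\overline a\simeq*$. This last
property then holds in both cases. Let the domain of $\overline a$ be a
mod $p^e$ Moore space. For an integer $N$ and $0\leq k\leq p$ put
\[
a_k=\overline a\circ A^{N+k}\circ\iota\in\pi_{m_k-1}(S^3),\qquad
b_k=\Sigma^{M-3}a_k\in\pi_{n_k}(S^M).
\]
The numbers $m_k$ are even, and the differences $n_k-n_j=(k-j)qp^{e-1}$ do
not depend on $N$. From now on $N$ is taken sufficiently large.

\begin{lemma}\label{indep}
Let $Y_k$ be obtained from $S^M$ by attaching cells along the maps $b_j$
with $j\neq k$. Then $\Sigma b_k$ is essential in $\Sigma Y_k$.
\end{lemma}

\begin{proof}
First, $b_k\neq0$. Otherwise $\Sigma^{M-3}(\overline aA^{N+k})$ would
factor through the top cell of the Moore space. The torsion in
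$\pi_*(S^M)$ is annihilated by $p^M$ \cite{To}, so this map would be
killed by $\rho^M$. For large $N$ this contradicts the fact that $a$ is
non-zero on $S^M$.

Suppose that $\Sigma b_k$ is null homotopic in $\Sigma Y_k$. Put
$S=\bigvee_{j\neq k}S^{n_j+1}$. By homotopy excision, the map of pairs
\[
(S^{M+1}\vee CS,\ S^{M+1}\vee S)\lra(\Sigma Y_k,\ S^{M+1})
\]
is onto in homotopy in degrees below $2n_0$. So $\Sigma b_k$ is the image
of an element of $\pi_*(S^{M+1}\vee S)$ which projects trivially to
$S^{M+1}$. By the Hilton--Milnor theorem, $\Sigma b_k$ is the sum of terms
$\Sigma(b_j\gamma_j)$ with $j\neq k$ and of composites through Whitehead
products. The sphere $S^M$ is an abelian $H$-space, so the retraction
$\Omega S^{M+1}\lra S^M$ can be taken to be an $H$-map. It then
annihilates the loop on any Whitehead product. Therefore
\[
b_k=\sum_{j<k}b_j\circ\gamma_j,\qquad
\gamma_j\in\pi^s_{(k-j)qp^{e-1}}.
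\]
The $\gamma_j$ belong to a finite set which is independent of $N$. By
Fact~3 there is an $N'$ such that $A^{N'}\iota\gamma=0$ stably for all
$\gamma$ in this set. For large $N$, the map $b_j\gamma_j$ factors through
a representative of $A^{N'}\iota\gamma_j$ in the stable range. Hence
$b_k=0$, a contradiction.
\end{proof}

\subsection{The proof of Theorem E}
Let $v_1,\dots,v_p\colon S^3\lra\bigvee_{t=1}^pS^3$ be the inclusions, and
let $v_0$ be their sum. Define
\[
X_M=\Big(\bigvee_{t=1}^pS^3\Big)\cup e^{m_0}\cup\dots\cup e^{m_p},
\]
where $e^{m_k}$ is attached by $v_k\circ a_k$. Then $\Sigma^{M-1}X_M$ is a
wedge of spheres. Regard the $v_k$ as vectors in $H=H_3(X_M)=\Fp^p$. Since
$H$ has odd degree, the projection of $H^{\otimes p}$ onto its
coinvariants is the determinant $\det\colon H^{\otimes p}\lra\Fp$.

\begin{pro}\label{trace}
Put $Y=\Sigma^{M-3p}X_M^{\wedge p}$. Suppose that a self-map $f$ of
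$\Sigma Y$ acts on the bottom homology group $H^{\otimes p}$ by
$u\mapsto\det(u)\,\tau$. Then $\det\tau=0$.
\end{pro}

\begin{proof}
We claim that $\tau$ maps to zero in $(H/v_k)^{\otimes p}$ for each $k$.
If not, there are maps
$\lambda_1,\dots,\lambda_p\colon\bigvee S^3\lra S^3$ with
$\lambda_tv_k\simeq*$ whose smash product is non-zero on $\tau$. Let
$Y'\subset Y$ be the union of the cells having at most one even
dimensional factor. Under the suspended smash product of the $\lambda_t$,
each attaching map of $Y'$ becomes a multiple of some $b_j$ with
$j\neq k$. So this map extends to $\lambda\colon Y'\lra Y_k$.

Let $u\colon S^M\lra Y$ be the suspended smash product of $v_k$ with $p-1$
inclusions, chosen so that $\det u\neq0$. Then $ub_k\simeq*$, and so
$f\circ\Sigma u\circ\Sigma b_k\simeq*$. The cells of $Y$ outside $Y'$ have
dimension at least $2m_0$, so this relation holds in $\Sigma Y'$. Applying
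$\Sigma\lambda$ shows that a unit multiple of $\Sigma b_k$ vanishes in
$\Sigma Y_k$. This contradicts Lemma~\ref{indep} and proves the claim.

Now map $H^{\otimes p}$ to $\operatorname{End}(H)$ by sending
$u_1\otimes\dots\otimes u_p$ to the endomorphism
\[
v\longmapsto\det(v,u_2,\dots,u_p)\,u_1 .
\]
Under this map the determinant corresponds to the trace. By the claim,
$\tau$ is a sum of tensors having $v_k$ as a factor. The image of any such
tensor has $v_k$ as an eigenvector. Thus the image of $\tau$ has
$v_1,\dots,v_p$ and their sum as eigenvectors, and so it is a scalar. As
$\dim H=p$, its trace is zero.
\end{proof}

\begin{proof}[Proof of Theorem E]
An $\Sy_p$-projector acts on $H^{\otimes p}$ by $u\mapsto\det(u)\tau$ with
$\det\tau=1$. By Proposition~\ref{trace}, the complex $X=X_{3p}$ is not
$1$-projective and $X'=X_{3p+2}$ is not $3$-projective. Theorem~C~(ii) now
gives (ii).

For (i), we show that $\Sigma^2X^{\wedge p}$ is a wedge of spheres. It
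suffices to induce each monomial basis element of its cohomology by a map
to a sphere. If the monomial has a factor dual to $e^{m_k}$, pinch that
factor to $S^{m_k}$ and use the fact that $\Sigma^{m_k+2}X^{\wedge(p-1)}$
is a wedge of spheres. Otherwise all its factors have degree $3$. Each
$a_k$ factors through $\overline a$, so each projection
$\bigvee S^3\lra S^3$ extends to a map $X\lra C$. Smash $p$ of these maps
together and apply Lemma~\ref{extend}.

By Corollary~B~(i), the complex $X$ has a universal space $U$. Suppose
that $g\colon U\lra\Omega\Sigma X$ has a left homotopy inverse. Then $g$,
and therefore $hg$, is an isomorphism on $H_3$. The group
$H^{3p}(U)\cong\Fp$ is spanned by a product of classes of degree $3$, so
$hg$ is also an isomorphism on $H_{3p}(U)$. The self-map
$\pi_p\circ\Sigma(gh)\circ\iota_p$ of $\Sigma X^{\wedge p}$ therefore acts
on $H^{\otimes p}$ by $u\mapsto\det(u)\tau$ with $\det\tau\neq0$. This
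contradicts Proposition~\ref{trace}.
\end{proof}

\end{document}
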